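\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\pic}{\operatorname{Pic}}

\begin{document}

\title{Non-quasi-projective moduli spaces from rigid subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koll\'ar's theorem that smooth toric varieties, and many other quotients, are moduli spaces of smooth polarized varieties, and that a separated, locally versal moduli space need not be quasi-projective. One construction gives both statements: blow up a projective space along a rigid subvariety and at a variable point. It also embeds every smooth toric variety into a locally versal moduli space.
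\end{abstract}

\maketitle

Let $X$ be a smooth projective variety and $H$ a very ample divisor class with $H^j(X,\cO_X(mH))=0$ for $j,m>0$. The embeddings given by the complete linear system $|H|$ form a $\PGL(N+1)$-orbit in $\hilb(\p^N)$. If $U\subset\hilb(\p^N)$ is an open union of such orbits and the action on $U$ is proper, then the moduli space $U/\PGL(N+1)$ is a separated algebraic space \cite{Kol97,KM}.

Viehweg proved that these spaces are quasi-projective when $K_X$ is nef \cite{Vie}. Schumacher and Tsuji claimed the same without any condition on $K_X$. Koll\'ar found counterexamples \cite{Kol06}, and the claim has been retracted \cite{ST}.

Koll\'ar's result has two parts. First, every smooth toric variety, and more generally many quotients $W/G$ by a torus or a projective linear group, parametrize smooth polarized varieties. The proof searches the equivariant compactifications of $W$ for one whose polarized automorphism group is $G$, and then blows up a variable point. These families may miss some deformations of their members. Second, for a special class of torus actions, $W/G$ is a closed subspace of some $U/\PGL(N+1)$. This takes a separate construction, with weighted blow ups, the deformation theory of quotient singularities, and explicit resolutions.

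This note obtains both parts at once. We also blow up a variable point, but we do not modify a compactification of $W$. We put $W$ into a large projective space that contains, away from $W$, a rigid subvariety $B$ with stabilizer $G$. The variety $B$ is itself a projective space blown up along disjoint linear subspaces. Thus one lemma about blow ups with smooth centers, used twice, controls all isomorphisms and all deformations. No resolution of singularities is needed.

Besides the variable point, we borrow from Koll\'ar the choice of polarization and the adjoint linear system in (\ref{blowup}.2); see \cite[Lem.~22]{Kol06}. That short argument is given in full, and the proof relies on no result of \cite{Kol06}. The comparison between deformations of a blow up and of its center is classical \cite{Mum,Hor}; we need only a dimension count. Florence \cite{Flo} realizes every linear algebraic group as the automorphism group of a blow up of projective space. We also need rigidity, and do not use his theorem.

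The ground field $k$ is algebraically closed of characteristic $0$. Varieties are irreducible and separated, representations are finite dimensional, and $\p(V)$ is the space of lines in $V$.

\section{The examples}

\begin{say}[Quotients]\label{quot}
If a linear algebraic group $G$ acts properly on a variety $Y$, then the geometric quotient $Y/G$ exists as a separated algebraic space \cite{Kol97,KM}. The map $Y\to Y/G$ is open, and it is a principal bundle if all stabilizers are trivial. We use two formal properties.

\smallskip
(\ref{quot}.1) If $Y'\to Y$ is a $G$-equivariant morphism of varieties and $G$ acts properly on $Y$, then it acts properly on $Y'$.

\smallskip
(\ref{quot}.2) Let $G\times D$ act on $Y'$ and let $Y'\to Y$ be a $G$-equivariant principal $D$-bundle. Then $G\times D$ acts properly on $Y'$ if and only if $G$ acts properly on $Y$, and in that case $Y'/(G\times D)=Y/G$. Indeed, the two actions have the same quotient stack.
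\end{say}

\begin{say}[Two kinds of moduli spaces]
An algebraic space $S$ is a \emph{weak moduli space} if there are an open surjection $W\to S$ and a smooth, polarized family over $W$, two of whose polarized fibers are isomorphic exactly when they lie over the same point of $S$. This is \cite[(1.2)]{Kol06}.

A \emph{versal moduli space} is a quotient $U/\PGL(N+1)$ as in the introduction, where $U\subset\hilb(\p^N)$ is open and the action is proper. Since $H^1(X,\cO_X(H))=0$, sections of $H$ extend to every local deformation of $(X,H)$. Hence every such deformation is induced from the family over $U$, which is the local versality required in \cite[(1.3)]{Kol06}.
\end{say}

\begin{thm}\label{main}
Let $G$ be a torus or $\PGL(t)$ with $t\geq 2$. Let $R$ be a representation of $G$, and $W\subset\p(R)$ an invariant, locally closed subvariety on which $G$ acts properly.
\begin{enumerate}
\item $W/G$ is a weak moduli space.
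\item If $W$ is open in $\p(R)$, then $W/G$ is a closed subspace of a versal moduli space.
\end{enumerate}
In both cases the varieties parametrized are rational, of Picard number $3$.
\end{thm}

Every normal, quasi-projective $G$-variety has an equivariant embedding into a projective space \cite[Thm.~1]{Sum}, and after a Veronese embedding the action comes from a representation. So (\ref{main}.1) includes all the quotients realized in \cite[(2) and Prop.~8]{Kol06}, without the assumptions made there on the Picard group, the generic stabilizer and the compactification. Since $\A^m$ is open in $\p(k\oplus k^m)$, part (\ref{main}.2) applies to every linear torus action on $\A^m$ and every invariant open set on which it is proper. The actions treated in \cite[Prop.~29]{Kol06} are special cases.

\begin{cor}\label{toric}
Every smooth toric variety is a weak moduli space and is a closed subspace of a versal moduli space. In particular, some versal moduli spaces contain a smooth, proper, nonprojective variety, and so are not quasi-projective.
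\end{cor}

\begin{proof}
We recall the construction of \cite{Cox}, adding coordinates to make the group connected. Let $S$ be given by a smooth fan in a lattice $\Lambda$. Extend the list of primitive generators of the rays to a generating set $v_1,\dots,v_m$ of $\Lambda$. The kernel of $\mathbb Z^m\to\Lambda$, $e_j\mapsto v_j$, defines a subtorus $G\subset\Gm^m$. For a cone $\sigma$, let $J(\sigma)$ be the set of indices of its ray generators, and set
\[
W_\sigma=\{x\in\A^m: x_j\neq0\text{ for } j\notin J(\sigma)\},
\qquad W=\textstyle\bigcup_\sigma W_\sigma .
\]
Under the toric morphism $W\to S$, the preimage of the affine chart $S_\sigma$ is $W_\sigma$. Since $\sigma$ is smooth, $\mathbb Z^m\to\Lambda$ has a splitting with $v_j\mapsto e_j$ for $j\in J(\sigma)$, and so $W_\sigma\cong S_\sigma\times G$. Thus $W\to S$ is a principal $G$-bundle. As $S$ is separated, the action is proper and (\ref{main}) applies.

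For the last assertion, take for $S$ a smooth, proper, nonprojective toric threefold \cite[\S2.3]{Oda}.
\end{proof}

Both properties of $S$ pass to its closed subvarieties. By \cite{Wlo}, these include all smooth, proper varieties in which any two points have a common affine neighborhood.

The theorem follows from two propositions about rigid subvarieties.

\begin{defn}
For a smooth closed subscheme $Z\subset\p^n$ with normal bundle $N_Z$, set
\[
\mu(Z):=h^0(Z,N_Z)-\dim\PGL(n+1).
\]
A smooth closed subvariety $B\subset\p^n$ with stabilizer $G\subset\PGL(n+1)$ is \emph{rigid} if $\mu(B)\leq-\dim G$. This says that the tangent space of the Hilbert scheme at $B$ is no bigger than that of the orbit of $B$.
\end{defn}

\begin{prop}\label{point}
Let $B\subset\p^n$ be a smooth closed subvariety of codimension $\geq2$ with stabilizer $G\subset\PGL(n+1)$. For $p\notin B$, let $X_p$ be the blow up of $\p^n$ along $B\cup\{p\}$. The $X_p$ form a smooth family over $\p^n\setminus B$, which has a polarization $H$ with the following properties.
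\begin{enumerate}
\item $(X_p,H)\cong(X_q,H)$ if and only if $q\in Gp$.
\item If $B$ is rigid and $G$ acts properly on a nonempty invariant open set $\Omega\subset\p^n\setminus B$, then $\Omega/G$ is a versal moduli space, parametrizing the pairs $(X_p,H)$ with $p\in\Omega$.
\end{enumerate}
\end{prop}

\begin{prop}\label{rigid}
Let $R$ be a representation of $G$ and $t\geq2$. Assume that $G=\PGL(t)$, or that $G=\Gm^t$ and the weights of $R$ are nonzero and of multiplicity one. Then there are a representation $V=R\oplus R'$ and a rigid subvariety $B\subset\p(V)$ of codimension $\geq2$ such that $G$ maps isomorphically onto the stabilizer of $B$ and $B\cap\p(R)=\emptyset$.
\end{prop}

\begin{say}[Proof of Theorem \ref{main}]
If $G$ is a torus, we first separate the weights. Write $\p(R)=\p^m$, where $G$ multiplies the coordinate $x_j$ by a character $\chi_j$. Let $D=\Gm^{m+1}$, and let $(g,\lambda)\in G\times D$ act on $\p^{2m+1}$ by
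\[
y_j\mapsto\chi_j(g)\lambda_j^2y_j,\qquad z_j\mapsto\lambda_jz_j
\qquad(0\leq j\leq m).
\]
These $2m+2$ weights are distinct and nonzero. On the open set where $y\neq0$ and all $z_j\neq0$, consider the $G$-equivariant map
\[
(y:z)\mapsto(y_0/z_0^2:\dots:y_m/z_m^2)\in\p^m .
\]
It is a principal $D$-bundle: over $(x_j\neq0)$, there is a unique scaling of $(y,z)$ with $y_j=z_j^2$, and then $z\in D$ is a fiber coordinate. By (\ref{quot}.2) we may replace $G$ by $G\times D$ and $W$ by its preimage, which is open if $W$ is. Repeating this if necessary, we also get $\dim G\geq2$.

So in all cases we may take $V=R\oplus R'$ and $B$ as in (\ref{rigid}). Then $W\subset\p(V)\setminus B$, and restricting the family of (\ref{point}) to $W$ proves (\ref{main}.1).

Now let $W$ be open in $\p(R)$. Let $\rho:\p(V)\setminus\p(R')\to\p(R)$ be the linear projection, and set
\[
\Omega:=\rho^{-1}(W)\setminus B .
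\]
This is an invariant open subset of $\p(V)$, and $G$ acts properly on it by (\ref{quot}.1). Hence $\Omega/G$ is a versal moduli space by (\ref{point}.2). The inclusion $W\subset\Omega$ gives a section of the separated morphism $\Omega/G\to W/G$ induced by $\rho$. Such a section is a closed embedding, which proves (\ref{main}.2).\qed
\end{say}

\section{Blow ups with smooth centers}

\begin{say}[The polarization]\label{setup}
Let $Z_1,\dots,Z_r\subset\p^n$ be disjoint, smooth, closed subvarieties of codimensions $c_i\geq2$, with ideal sheaves $I_i$ and union $Z$. Let $\pi:X\to\p^n$ be the blow up of $Z$. Then $\pic(X)$ is freely generated by the pull back $L$ of the hyperplane class and the exceptional divisors $E_i$, and
\[
K_X=-(n+1)L+\textstyle\sum(c_i-1)E_i .
\]
Choose $e\geq1$ such that every $I_i(e)$ is globally generated, fix $d>er(r+n)$, and set
\[
H:=dL-E_1-2E_2-\dots-rE_r .
\]
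\end{say}

\begin{lem}\label{blowup}
With this notation, the following hold.
\begin{enumerate}
\item $H$ is very ample and $H^j(X,\cO_X(mH))=0$ for $j,m>0$.
\item Let $(X',H')$ be obtained in the same way from $Z'_1,\dots,Z'_r\subset\p^n$, with the same $d$. The isomorphisms $(X,H)\to(X',H')$ are exactly the lifts of those $g\in\PGL(n+1)$ that satisfy $g(Z_i)=Z_i'$ for every $i$.
\item For the embedding $X\subset\p^N$ given by $|H|$, we have $\mu(X)\leq\mu(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $1\leq a_i\leq r+n$ and $d'\geq d$. Then $X$ is also the blow up of $I=\prod I_i^{a_i}$, and $I(d'-1)$ is globally generated. Its sections embed $X$ into some $\p^n\times\p^M$, with $\cO(1,1)$ restricting to $d'L-\sum a_iE_i$. So all these classes are very ample. Both $H$ and $H-K_X$ are among them. Thus $mH-K_X$ is ample for $m>0$, and Kodaira vanishing applies.

(2) Each such $g$ lifts. For the converse, consider
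\[
H+rK_X=\bigl(d-r(n+1)\bigr)L+\textstyle\sum\bigl(r(c_i-1)-i\bigr)E_i .
\]
The last sum is effective and exceptional, so it is the fixed part of $|H+rK_X|$, and the moving part is a positive multiple of $L$. As $\pic(X)$ is torsion free, an isomorphism $\psi:(X,H)\to(X',H')$ therefore pulls back $L'$ to $L$. Since $|L|$ defines $\pi$, the map $\psi$ covers some $g\in\PGL(n+1)$, and it sends exceptional divisors to exceptional divisors. Their coefficients in $H$ are distinct, so $\psi(E_i)=E_i'$ and $g(Z_i)=Z'_i$.

(3) We have $H^1(X,\cO_X)=0$ and $h^0(X,\cO_X(H))=N+1$. So the Euler sequence gives $h^0(X,T_{\p^N}|_X)=(N+1)^2-1$. The normal bundle sequence of $X\subset\p^N$ then gives
\begin{equation}\tag{$*$}\label{star}
\mu(X)\leq h^1(X,T_X)-h^0(X,T_X).
\end{equation}
On the exceptional locus $E=\p(N_Z)$, let $Q=\pi^*N_Z/\cO_E(-1)$. It satisfies $H^0(E,Q)=H^0(Z,N_Z)$. The differential of $\pi$ fits into the standard exact sequence \cite[Lem.~15.4]{Ful}
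\[
0\to T_X\to\pi^*T_{\p^n}\to Q\to0 .
\]
Since $H^j(X,\pi^*T_{\p^n})=H^j(\p^n,T_{\p^n})$, which is zero for $j=1$, we get an exact sequence
\[
0\to H^0(X,T_X)\to H^0(\p^n,T_{\p^n})\to H^0(Z,N_Z)\to H^1(X,T_X)\to0 .
\]
Hence the right hand side of \eqref{star} equals $\mu(Z)$.
\end{proof}

\section{Moving a point}

\begin{say}[Proof of Proposition \ref{point}]
Blow up $\p^n\times(\p^n\setminus B)$ along $B\times(\p^n\setminus B)$ and the diagonal. The two centers are disjoint and smooth over $\p^n\setminus B$. So we get a smooth family $f:\mathcal X\to\p^n\setminus B$ with fibers $X_p$. Polarize it by $H=dL-E_1-2E_2$, applying (\ref{setup}) to $Z_1=B$ and $Z_2=\{p\}$. The same $e$ and $d$ work for every $p$. Now (\ref{point}.1) follows from (\ref{blowup}.2).

For (\ref{point}.2), note that by (\ref{blowup}.1) the sheaf $f_*\cO(H)$ is locally free, say of rank $N+1$, and commutes with base change. Put $\Gamma=\PGL(N+1)$, and let $F\to\Omega$ be the principal $\Gamma$-bundle of projective frames of $f_*\cO(H)$. A point of $F$ is a pair $(p,\iota)$, where $p\in\Omega$ and $\iota:X_p\to\p^N$ is an embedding by $|H|$. We have a $\Gamma$-equivariant morphism
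\[
\phi:F\to\hilb(\p^N),\qquad(p,\iota)\mapsto\iota(X_p).
\]

The preimage of $G$ in $\GL(n+1)$ acts on $\cO(H)$, with scalars acting by scalars. So $G$ acts on $F$, by $g(p,\iota)=(gp,\iota\circ g^{-1})$. This action commutes with $\Gamma$, has trivial stabilizers, and is proper by (\ref{quot}.1). Thus $F/G$ is smooth, irreducible and separated, of dimension
\[
\delta:=\dim\Gamma+n-\dim G .
\]
By (\ref{blowup}.2), the fibers of $\phi$ are the $G$-orbits. Hence $\phi$ induces an injective morphism $\bar\phi:F/G\to\hilb(\p^N)$.

By (\ref{blowup}.3) and the rigidity of $B$, the tangent space of $\hilb(\p^N)$ at any point of the image has dimension
\[
\dim\Gamma+\mu(X_p)\ \leq\ \dim\Gamma+\mu(B\cup\{p\})
\ =\ \dim\Gamma+n+\mu(B)\ \leq\ \delta .
\]
The closure of the image is irreducible of dimension $\delta$, so $\hilb(\p^N)$ is smooth of dimension $\delta$ at each of these points. In characteristic $0$, the injective morphism $\bar\phi$ is then birational to a component of the smooth locus. By Zariski's main theorem it is an open embedding.

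Let $U$ be its image. Then $F\to U$ is a principal $G$-bundle and $F\to\Omega$ is a principal $\Gamma$-bundle. Applying (\ref{quot}.2) to both, we see that $\Gamma$ acts properly on $U$ and that $U/\Gamma=F/(G\times\Gamma)=\Omega/G$.\qed
\end{say}

\section{Rigid subvarieties}

\begin{say}[Two linear configurations]\label{config}
Let $G$ and $R$ be as in (\ref{rigid}). We exhibit disjoint linear subspaces $Z_1,\dots,Z_r\subset\p^n$ of codimension $\geq2$, with union $Z$, and a form $s$ vanishing on $Z$, such that
\begin{enumerate}
\item[(a)] $G$ is the subgroup of $\PGL(n+1)$ that preserves each $Z_i$,
\item[(b)] $\mu(Z)=-\dim G$, and
\item[(c)] the divisor $(s=0)$ is $G$-invariant, and the coordinate ring $k[A]$ of its complement $A$ contains a copy of $R^*$ that meets the constants only in $0$.
\end{enumerate}

\smallskip
(\ref{config}.1) For $G=\Gm^t$, take the $t+1$ coordinate points of $\p^t$ and $s=x_0\cdots x_t$. The group fixing these points is the diagonal torus, and $\mu(Z)=t(t+1)-(t^2+2t)=-t$. Here $A\cong G$, so $k[A]$ contains every character. Our assumption on the weights of $R$ gives (c).

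\smallskip
(\ref{config}.2) For $G=\PGL(t)$, take the projective space of $t\times(t+1)$ matrices, with $G$ acting by left multiplication. For $i\leq t+1$, let $Z_i$ consist of the matrices that are zero outside the $i$th column. Let $Z_{t+2}$ consist of the matrices with all columns equal. A linear map preserving $Z_1,\dots,Z_{t+1}$ is block diagonal, and it preserves $Z_{t+2}$ exactly when its blocks are equal. This is (a).

Each $Z_i$ comes from a vector subspace of dimension $t$ and codimension $t^2$, so $h^0(Z_i,N_{Z_i})=t^3$. Thus
\[
\mu(Z)=(t+2)t^3-\bigl(t^2(t+1)^2-1\bigr)=1-t^2,
\]
which is (b).

Write a matrix as $(M|v)$, where $v$ is the last column, and let $s=\det M$. It vanishes on $Z$, whose points are matrices of rank $1$. The map $(M|v)\mapsto([M],M^{-1}v)$ identifies $A$ with $G\times\A^t$, with trivial action on $\A^t$. Hence $k[A]=k[G]\otimes k[\A^t]$ contains every irreducible representation of $G$ infinitely often, and (c) follows.
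\end{say}

\begin{say}[Proof of Proposition \ref{rigid}]
Let $\pi:B\to\p^n$ be the blow up of the configuration (\ref{config}). Since $A\cap Z=\emptyset$, we view $A$ as an open subset of $B$. Polarize $B$ as in (\ref{setup}), with $d=a\deg s$ and $a\gg0$. Embed it by $|H|$ into $\p(V)$, where $V^*=H^0(B,\cO_B(H))$. The codimension is at least $2$ for $a\gg0$.

The stabilizer of $B\subset\p(V)$ is the automorphism group of $(B,H)$, which is $G$ by (\ref{blowup}.2) and (a). By (\ref{blowup}.3) and (b), $B$ is rigid. It remains to find $R$ inside $V$.

The sections of $H$ are the forms $f$ of degree $d$ that vanish to order at least $i$ along $Z_i$, for every $i$. The map $f\mapsto f/s^a$ identifies $V^*$ with an invariant subspace of $k[A]$. This makes $V$ a representation of $G$ for which $B\subset\p(V)$ is equivariant.

For $a\gg0$, every function in the finite dimensional space $k\oplus R^*\subset k[A]$ can be written as $f/s^a$ with $f$ divisible by $s^{r+1}$. Then $f/s$ already vanishes to order at least $r$ along $Z$. Therefore $k\oplus R^*\subset V^*$, and the corresponding sections of $H$ are divisible by $\pi^*s$. In particular, they vanish on $B\setminus A$.

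Since $G$ is reductive, $R^*$ has an invariant complement $(R')^*$ in $V^*$ that contains the function $1$. Then $V=R\oplus R'$, and $\p(R)$ is the common zero set of $(R')^*$. Suppose that $b\in B\cap\p(R)$. The section corresponding to $1$ vanishes at $b$, so $b\notin A$. But then the sections in $R^*$ vanish at $b$ as well, and $b$ is a base point of $|H|$. This is impossible, so $B\cap\p(R)=\emptyset$.\qed
\end{say}

\section{Open problems}

Sometimes the quotient one starts with is the whole versal moduli space.

\begin{exmp}
For $m\geq2$, the $m$-fold lines form a Veronese surface $B\subset|\cO_{\p^2}(m)|$ with stabilizer $\PGL(3)$. The proof of \eqref{star} applies to $B$ and gives $\mu(B)\leq-8$, so $B$ is rigid. By (\ref{point}.2), if $\Omega$ is an invariant open set of reduced plane curves on which $\PGL(3)$ acts properly, then $\Omega/\PGL(3)$ is itself a versal moduli space. This includes the quotients of \cite[Cor.~6]{Kol06}, which are not schemes.
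\end{exmp}

In (\ref{toric}), on the other hand, the summand $R'$ adds moduli.

\begin{ques}
Is every smooth toric variety isomorphic to a versal moduli space?
\end{ques}

Koll\'ar conjectures that every quotient of a quasi-projective scheme by a proper action of a linear algebraic group embeds into a versal moduli space \cite[\S7]{Kol06}. The argument above does not settle this. When $W$ is only locally closed in $\p(R)$, it does not provide an open neighborhood of $W$ on which the action stays proper.

\end{document}
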